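\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\bG}{\mathbf G}
\newcommand{\brF}{\breve F}
\newcommand{\brI}{\breve{\mathcal I}}
\newcommand{\brK}{\breve{\mathcal K}}
\newcommand{\tSS}{\tilde{\mathbb S}}
\newcommand{\tW}{\tilde W}
\newcommand{\fka}{\mathfrak a}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BP}{\mathbb P}
\newcommand{\CF}{\mathcal F}
\newcommand{\s}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\ret}{ret}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
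\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Finite transition morphisms]{Finite transition morphisms between Rapoport-Zink spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the map between the affine Deligne-Lusztig varieties $X(\mu,b)_K$ of two parahoric levels has finite fibers. G\"ortz, He and Rapoport answered this question for basic $b$. We answer it for all $b$, without restriction on the group, the cocharacter or the levels. The answer does not reduce to the basic case: new families appear for unitary groups, outer forms of type $D$ including triality, and the outer form of $E_6$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\bG$ be a connected reductive group over a nonarchimedean local field $F$, let $\mu$ be a conjugacy class of cocharacters of $\bG$, and let $[b]\in B(\bG,\mu)$. To an $F$-rational parahoric level structure $K$ one attaches the set
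\[
X(\mu,b)_K=\{g\brK\in\bG(\brF)/\brK\mid g^{-1}b\s(g)\in\brK\Adm(\mu)\brK\}.
\]
It is a (perfect) scheme over the residue field of $\brF$, and it models the reduced scheme underlying a Rapoport-Zink space of $p$-divisible groups or of Shtukas. For $K\subset K'$ there is a transition morphism
\[
\pi_{K,K'}\colon X(\mu,b)_K\longrightarrow X(\mu,b)_{K'},
\]
which is surjective \cite{He} and has projective fibers. We ask when these fibers are finite.

For basic $b$, G\"ortz, He and Rapoport \cite[Thms.~1.1, 1.2]{GHR} classified both the cases where $X(\mu,b)_K$ has dimension zero and the cases where $\pi_{K,K'}$ has finite fibers. The first list consists of the extended Lubin-Tate case. The second contains in addition one \emph{exotic} family, coming from unitary groups of signature $(1,N-1)$. He, Nie and Yu \cite{HNY} extended the first classification to all $b$, and found that after the Hodge-Newton decomposition only the extended Lubin-Tate case is left. Here we extend the second classification to all $b$. This time there are new cases.

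\smallskip

Assume that $\bG$ is quasi-simple over $F$. Write $\bG_{\rm ad}=\Res_{F_d/F}\bG'$, where $F_d/F$ is unramified of degree $d$ and $\bG'$ is simple over $\brF$. Let $K_1\subset K_1'$ be the level structures of $\bG'$ given by $K\subset K'$. The following types of $\bG'$ are relevant. We call the listed simple reflections \emph{$\s$-special}.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c||c|c|c|c|c|c|}
\hline
\text{type of }\bG' & {}^2A_{2N} & {}^2A_{2N-1} & {}^2D_N & {}^2E_6 & {}^3D_4 & {}^4D_{2N}\\
\hline
\s\text{-special} & s_0 & s_0,\ s_N & s_0,\ s_1 & s_0 & s_0 & s_N\\
\hline
c & 1&1&1&1&1&1/2\\
\hline
\end{array}
\end{equation}
The superscript is the order of the Frobenius on the affine Dynkin diagram. The first five types are quasi-split, with $s_0$ fixed by the Frobenius.

In these cases, remove from the finite Dynkin diagram of $\bG$ the nodes fixed by $\s_0^d$, where $\s_0$ is the $L$-action. In type ${}^2A_{2N}$, remove the middle edge of each component instead. We call the remaining connected components the \emph{arms}. They are permuted cyclically by $\s_0$. Let $O_*$ be the set of their inner ends, and let $\om_*$ be the sum of the corresponding fundamental weights. The \emph{support} of $\mu$ is the set of nodes $i$ with $\<\mu,\al_i\>\neq0$.

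\begin{theorem}[comp.~Theorem~\ref{main}]\label{Main1}
Assume that $\bG$ is quasi-simple over $F$, that $\mu$ is non-central, and that $(\mu,b)$ is Hodge-Newton indecomposable. Let $K\subsetneq K'$ be $F$-rational parahoric level structures. Then $\pi_{K,K'}$ has finite fibers if and only if either $(\bG,\mu)$ is of extended Lubin-Tate type, or the following three conditions hold.
\begin{enumerate}
\item The group $\bG'$ occurs in \eqref{table}, and every $s\in K_1'\setminus K_1$ is $\s$-special.
\item The support of $\mu$ is contained in the union of the arms, and $D>d\,h_s$ for all $s\in K'_1\setminus K_1$.
\item $\<\mu-\nu_b,\om_*\>\le c$.
\end{enumerate}
{\rm Here $D$ is the least positive integer such that $\s_0^D$ carries some arm meeting the support of $\mu$ to an arm meeting the support of $\mu$, and $h_s$ is the number of nodes in the connected component of $s$ in $K_1'$.}
\end{theorem}

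The indecomposability assumption is no restriction, because of the following consequence of \cite[Thm.~A]{GHN}.

\begin{proposition}\label{Main2}
Let $(\bG,\mu,b)$ be arbitrary, and let $X^{M'}(\mu_{P'},b_{P'})_{K_{M'}}$ be the pieces of the Hodge-Newton decomposition of $X(\mu,b)_K$ for the smallest possible Levi subgroup. Then $\pi_{K,K'}$ has finite fibers if and only if, for every piece and every $F$-simple factor of $M'_{\rm ad}$ on which $\mu_{P'}$ is non-central and $K_{M'}\ne K'_{M'}$, one of the two alternatives of Theorem~\ref{Main1} holds.
\end{proposition}

For basic $b$, condition (3) forces type ${}^2A$ and signature $(1,N-1)$ at a single embedding, and we recover \cite[Thm.~1.2]{GHR}. On the other hand, every type in \eqref{table} contributes non-basic cases, and in these cases $X(\mu,b)_K$ has positive dimension by \cite{HNY}. Triality shows two further phenomena: $\mu$ may be non-central in two $\brF$-simple factors, and $s$ may have a neighbor in $K_1$. For unitary groups the result can be read off from the Newton polygon.

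\begin{corollary}\label{Main3}
Let $\bG$ be an unramified unitary similitude group over $\mathbb Q_p$, with signature $(m,N-m)$, $0<m<N/2$. Let $K'=K\sqcup\{s_0\}$ with $s_1\notin K$, so that $\pi_{K,K'}$ forgets the selfdual lattice and retains its two neighbors. Let $[b]\in B(\bG,\mu)$ be arbitrary, with slopes $\la_1,\dots,\la_{2N}\in[0,1]$. Then $\pi_{K,K'}$ has finite fibers if and only if
\[
\sum_{\la_k>1/2}\bigl(\la_k-\tfrac12\bigr)\ \ge\ m-1 .
\]
In particular, for $m=2$ the fibers are finite precisely when $b$ is not basic.
\end{corollary}

Let us indicate the method. As in \cite[Prop.~5.5]{GHR}, an admissible element $x$ with left descent $s$ and right descent $\s(s)$ produces a projective line in a fiber. The difficulty is to find such an $x$ whose generic Newton point dominates every Hodge-Newton indecomposable class. We obtain it from a twisted Coxeter element of the affine Weyl group. Coxeter elements of the finite Weyl group were used to reach these classes in \cite{HNY2}, comp.~also \cite{SSY}. Our bound for the generic Newton point is a form of the quantum Bruhat graph formula of \cite{Mi,HN3,Sch}. In the remaining cases we prove finiteness by a convexity argument in the building.

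The paper has two parts. The first part fixes notation and explains how to bound Newton points. In the second part, Section~\ref{s:results} restates the theorem for groups that are simple over $\brF$. Sections~\ref{s:pencils} and \ref{s:12} construct curves in the fibers, and Section~\ref{s:21} proves finiteness. Section~\ref{s:final} deduces the statements above.

\smallskip

\noindent{\bf Notation:} We write $\brF$ for the completed maximal unramified extension of $F$ and $\s$ for its Frobenius. Roots and weights refer to the \'echelonnage root system, and $\mu$ also denotes the associated dominant coweight. Dynkin diagrams are labeled as in Bourbaki.

\part{Background}

\section{Preliminaries}\label{s:prelim}

\subsection{The Iwahori-Weyl group}
Unless stated otherwise, $\bG$ is adjoint and simple over $\brF$. Let $V$ be the standard apartment, $\fka$ the $\s$-stable base alcove and $\brI$ its Iwahori subgroup. We take a special vertex of $\fka$ as the origin. Let $\tW\supset W_a\supset W_0$ be the Iwahori-Weyl group, the affine Weyl group and the finite Weyl group. In combinatorial arguments we enlarge $\tW$ so that it contains the translation $t^\la$ by every coweight $\la$. Signs are normalized so that the Newton point of $x\in\tW$ is the dominant conjugate of $\lim (x\s)^k(0)/k$. The linear part of an affine map $\phi$ is denoted by $\bar\phi$. We omit the bar for simple reflections.

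Let $\Sigma$ be the root system and $\Delta$ its Dynkin diagram. For $\be\in\Sigma$, let $\tilde\be\in\be+\BZ$ be the affine root with values in $(0,1)$ on $\fka$. Let $\tSS$ be the set of simple affine reflections, and $a_s\in\Sigma$ the gradient of the simple affine root of $s\in\tSS$. Then $s$ is a left descent of $t^\la$ if $\<\la,a_s\><0$, is a right descent if $\<\la,a_s\>>0$, and commutes with $t^\la$ otherwise. Let $\sum m_sa_s^\vee=0$ be the primitive positive relation. The \emph{weight} of $s$ is
\[
l(s)=m_s\cdot\#(\s\text{-orbit of }s).
\]

Let $n$ be the number of $\s_0$-orbits in $\Delta$, and let $r=\dim V^{\bar\s}$. There are $r+1$ orbits of $\s$ in $\tSS$. For a $\s_0$-orbit $O$ and $\ga\in V$, put $\om_O=\sum_{i\in O}\om_i$, $\om^\vee_O=\sum_{i\in O}\om^\vee_i$ and $\ga_O=\<\ga,\om_O\>$. Define $\eta_O\in(0,1]$ by
\[
\eta_O\equiv-\<\s(0),\om_O\>\pmod\BZ .
\]
We say that $\bG$ is \emph{of split type} if $\s$ acts trivially on $\tSS$. We also need the following types, for which every $\eta_O$ is $1$ or $1/2$.
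\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|l|l|}
\hline
\text{type}&\text{action of $\s$ on }\tSS&\text{orbits with }\eta_O=1/2\\
\hline
{}^2A_N,\ {}^2D_N,\ {}^2E_6,\ {}^3D_4&\text{non-trivial, fixing }s_0&\text{none}\\
{}^4D_{2N}&\text{of order }4&1,3,\dots,2N-3,\ O_*\\
{}^2A''_{2N-1}&\text{reflection without fixed node}&N\\
{}^2D''_{2N+1}&\text{reversal of order }2&1,3,\dots,2N-1\\
{}^2B_N&(s_0\,s_1)&N\\
{}^2D'_N&(s_0\,s_1)(s_{N-1}\,s_N)&N-1,\ N\\
\hline
\end{array}
\]
The first four rows comprise all types with $\s_0\ne1$. For the types in \eqref{table} and $\s$-special $s$, we have $c=\eta_{O_*}=1/m_s$. Moreover, every reflection that is not $\s$-special has weight at least $2l(s)$, and the neighbors of $s$ form one $\s$-orbit, of weight $2l(s)$.

\subsection{Admissible sets}
We write $*$ for the Demazure product, and $\tau$ for the element of length zero in $\Adm(\mu)$. We use the following facts.
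\begin{enumerate}
\item[(A1)] $\<s\>\Adm(\mu)=\Adm(\mu)\<s\>$ for $s\in\tSS$ \cite[Thm.~1.3]{HH}.
\item[(A2)] $\Adm(\mu)\Adm(\mu')=\Adm(\mu+\mu')$ \cite[Thm.~5.1]{He}, \cite[Thm.~1.4]{HH}.
\item[(A3)] If $s\neq s'$ and $sx,\,xs'\in\Adm(\mu)$, then $sxs'\in\Adm(\mu)$. Indeed, admissibility can be checked at each vertex of $\fka$ \cite[Thm.~1.5]{HH}, and each vertex is fixed by $s$ or by $s'$.
\item[(A4)] Let $\mu\ne0$. Then $s*\tau*\s(s)\in\Adm(\mu)$, except possibly when $\s(s)=s$, $\Sigma$ has type $A_N$ and $\mu\in\{\om_1^\vee,\om_N^\vee\}$. See \cite[\S\S5.1, 5.3]{GHR}; for $\s(s)\neq s$ use \cite[Lem.~5.1]{GHR} and (A3).
\end{enumerate}

\subsection{Newton points}
An orbit $O$ is a \emph{break} of $b$ if $\<\nu_b,\al_i\>\ne0$ for $i\in O$. For $[b]\in B(\bG,\mu)$ we have by \cite[Lem.~2.5]{HN2}
\begin{equation}\label{congr}
(\mu-\nu_b)_O\equiv\eta_O\pmod\BZ\qquad\text{for every break }O .
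\end{equation}
The pair $(\mu,b)$ is \emph{Hodge-Newton indecomposable} if $(\mu-\nu_b)_O>0$ for every break $O$. If $\nu'$ is dominant and $\s_0$-invariant, then $\nu_b\le\nu'$ holds as soon as $(\nu'-\nu_b)_O\ge0$ for all breaks $O$ of $b$.

For $x\in\tW$, let $[b_x]$ be the generic $\s$-conjugacy class of $\brI x\brI$, with Newton point $\nu_x$. The closure of $\brI x\brI$ meets exactly the classes $[b]\le[b_x]$, cf.~\cite[Thms.~2.1, 3.1]{He}.

\begin{lemma}\label{mono}
Let $\bG$ be any reductive group and let $[b']\le[b]$ in $B(\bG,\mu)$. If $\pi_{K,K'}$ has an infinite fiber for $b$, then it has one for $b'$.
\end{lemma}

\begin{proof}
The fiber over $g\brK'$ is $\{k\in\brK'/\brK\mid k^{-1}y\s(k)\in\brK\Adm(\mu)\brK\}$, where $y=g^{-1}b\s(g)$. By semicontinuity, the set of $y\in\brK'\Adm(\mu)\brK'$ for which this variety is infinite is closed. It is stable under $\s$-conjugation by $\brK'$, and under multiplication on both sides by the pro-unipotent radical of $\brK'$. By \cite[Thm.~6.1]{HR} it is a union of sets $\brK'\cdot_\s\brI x\brI$. So if it meets $[b]$, it contains the closure of some $\brI x\brI$ with $[b]\le[b_x]$, and then it meets $[b']$.
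\end{proof}

\section{Sectors and generic Newton points}\label{s:sectors}

\subsection{The generic order}
Let $C$ be the image of the dominant chamber under $u\in W_0$. For a vector or a root $\la$ we put $\la(C)=u\la$, and for a root $\be$ we put $\be_C=u^{-1}\be$. A \emph{sector} is a pair $z=(v,C)$ with $v\in V$. We write $\la(z)=\la(C)$ and $z+\la=(v+\la(C),C)$. Then, for $x\in\tW$,
\[
x(z+\la)=xz+\la,\qquad \s(z+\la)=\s z+\s_0\la,\qquad t^{\la(z)}z=z+\la .
\]
We identify $C$ with the sector $(e,C)$, where $e$ is the barycenter of $\fka$, and define $\pos(z)\in V$ by $z=C+\pos(z)$.

Put $z\prec\varrho z$ if $\varrho$ is the reflection in an affine root $\be+k$ which is positive on $\fka$, with $\be$ positive on $C$. In this case
\begin{equation}\label{pos}
\pos(\varrho z)=\pos(z)+(\be(e)+k)\,\be_C^\vee .
\end{equation}
The partial order generated by these relations is invariant under $z\mapsto z+\la$ and under the automorphisms of $\fka$. On each $W_a$-orbit it is Lusztig's generic order \cite{Lu}. On a given finite set of sectors it agrees, for sufficiently dominant $\la$, with the Bruhat order on the alcoves containing the tips of the $z+\la$, cf.~\cite[Claim~4.14]{So}. Hence
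\[
x*z=\max\{yz\mid y\le x\}
\]
exists, is monotone in $x$ and in $z$, and defines an action of the monoid $(\tW,*)$.

\subsection{Paths}
A \emph{left step} is a relation $z\prec sz$ with $s\in\tSS$. The \emph{right step of type} $i\in\Delta$ is the relation $z\prec\varrho z$, where $\varrho$ is the reflection in $\tilde\be$ for $\be=\al_i(z)$. On chambers, both kinds of steps are edges of the quantum Bruhat graph of \cite{BFP}. Put
\[
L(z)=\<\pos(z),2\rho\>+\sum_{\be>0\text{ on }C}\bigl(\tilde\be(e)-\tfrac12\bigr).
\]
This function is invariant under the automorphisms of $\fka$. A right step changes the sum by $1-2\tilde\be(e)$. A left step changes it by $1-\tilde a(e)\<a_C^\vee,2\rho\>$, where $a=a_s$; to see this, note that $\widetilde{s\be}(e)=\tilde\be(se)$ for $\be\ne\pm a$. By \eqref{pos}, \emph{every step raises $L$ by one}. In particular,
\begin{equation}\label{length}
\ell(x)\ge L(xz)-L(z).
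\end{equation}

A \emph{path of loss $\ga$} is a sequence of steps from some $z$ to $\s z+\ga$. Any sequence of steps which turns the chamber $C$ into $\bar\s C$ is a path. For a path of loss $\ga$,
\begin{equation}\label{count}
\ga_O\equiv\eta_O\pmod\BZ,\qquad 2\sum_O\ga_O=\text{number of steps}.
\end{equation}
For the congruence, move the tip of $z$ to the origin; this does not change $\ga_O$. By \eqref{pos}, we have $\ga_O\ge0$, with strict inequality if and only if the root $\be_C$ of some step involves a node of $O$.

For $J\subset\Delta$, let $\Sigma_J(C)$ be the root system with basis $\{\al_i(C)\mid i\in J\}$. We call $C$ \emph{rational} if its closure contains a non-empty open subset of $V^{\bar\s}$. The roots vanishing on $V^{\bar\s}$ then form a system $\Sigma_{J_0}(C)$, where $J_0$ is a union of $n-r$ orbits.

\begin{lemma}\label{aniso}
Let $C$ be rational. After replacing $C$ by a conjugate under the Weyl group of $\Sigma_{J_0}(C)$, there is a path from $C$ which consists of one right step for each orbit in $J_0$. Its loss satisfies $\ga_O=\eta_O<1$ for $O\subset J_0$, and $\ga_O=0$ otherwise. In particular, $2\sum_O\eta_O=n+r$.
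\end{lemma}

\begin{proof}
The map $\s$ stabilizes an alcove of $\Sigma_{J_0}(C)$, and $\bar\s$ fixes no non-zero vector in the span of this system. So for each irreducible component, the least power of $\s$ preserving it is transitive on its affine Dynkin diagram. The component therefore has type $A_{k-1}$, and this power is a rotation of order $k$, whose linear part is a $k$-cycle. Thus $\bar\s$ is a twisted Coxeter element of $\Sigma_{J_0}(C)$ with respect to a suitable chamber. This gives the path. The numbers $\eta_O$ attached to the component are $1/k,\dots,(k-1)/k$ in some order, with sum $(k-1)/2$. Since $\ga_O\ge\eta_O$ for $O\subset J_0$, the assertions follow from \eqref{count}.
\end{proof}

\subsection{A lower bound}
The next statement is one half of the formula for the generic Newton point in \cite{Mi,HN3,Sch}. We include a proof in the present language.

\begin{proposition}\label{newton}
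If $x*\s z\succeq z+\la$ for some sector $z$, then $(\nu_x)_O\ge\la_O$ for all $O$.
\end{proposition}

\begin{proof}
Suppose that $x=sx'>x'$, and put $x''=x'*\s(s)$. The closures of $\brI x\brI$ and $\brI x''\brI$ meet the same $\s$-conjugacy classes. The sector $z'=x'*\s z-\la$ satisfies $s*z'\succeq z$, so that $x''*\s z'\succeq x'*\s z=z'+\la$. Hence we may replace $x$ by $x''$. Likewise, if $x=x'\s(s)>x'$, we may replace $(x,z)$ by $(s*x',s*z)$.

By induction on the length and \cite{HN1} (see \cite[Thm.~2.2]{He}), we may therefore assume that $x=uy$. Here $u$ lies in a finite parabolic subgroup $W_J$, and $y\le x$ is a $\s$-straight element such that $y\s$ normalizes $J$. The product $x*\s(x)*\dots*\s^{k-1}(x)$ then lies in $W_J\,y\s(y)\cdots\s^{k-1}(y)$. Its action carries $\s^kz$ to a sector $\succeq z+\la+\dots+\s_0^{k-1}\la$. Comparing positions and letting $k\to\infty$, we find that the Newton point $\nu$ of $y$ satisfies $\nu_O\ge\la_O$. Finally, $\nu\le\nu_x$.
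\end{proof}

\part{Finite fibers}

\section{Statement of results}\label{s:results}

We keep the assumption that $\bG$ is adjoint and simple over $\brF$. A cocharacter of an unramified restriction of scalars of $\bG$ gives a sequence $\mu_\bullet=(\mu_1,\dots,\mu_f)$ of dominant coweights of $\bG$. We extend it by $\mu_{k+f}=\s_0\mu_k$. The associated affine Deligne-Lusztig set is
\[
X(\mu_\bullet,b)_K=\{(g_k\brK)_{k\in\BZ}\mid g_{k+f}=b\s(g_k),\ g_{k-1}^{-1}g_k\in\brK\Adm(\mu_k)\brK\},
\]
where $[b]\in B(\bG,\mu)$ and $\mu=\mu_1+\dots+\mu_f$. This set does not change if we shift the indices or delete the terms with $\mu_k=0$. So we assume that $f\ge1$ and that all $\mu_k$ are non-zero. Lemma~\ref{mono} applies to these sets.

\begin{theorem}\label{main}
Let $(\mu,b)$ be Hodge-Newton indecomposable, and let $K\subsetneq K'\subsetneq\tSS$ be $\s$-stable. The following are equivalent:
\begin{enumerate}
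\item The map $\pi_{K,K'}\colon X(\mu_\bullet,b)_K\to X(\mu_\bullet,b)_{K'}$ has finite fibers.
\item Either $\bG$ is of split type $A_N$, $f=1$ and $\mu\in\{\om_1^\vee,\om_N^\vee\}$, or Condition~\ref{cond} holds.
\end{enumerate}
The implication $(2)\Rightarrow(1)$ holds for all $[b]\in B(\bG,\mu)$.
\end{theorem}

\begin{condition}\label{cond}
The group $\bG$ occurs in \eqref{table}, and:
\begin{enumerate}
\item[(a)] every $s\in K'\setminus K$ is $\s$-special;
\item[(b)] each of $\mu_1,\dots,\mu_{f+1}$ is supported on one arm, and these $f+1$ arms are distinct;
\item[(c)] $\<\mu-\nu_b,\om_*\>\le c$;
\item[(d)] no $s\in K'\setminus K$ has a neighbor in $K'$, unless $\bG$ has type ${}^3D_4$ and $f=1$.
\end{enumerate}
\end{condition}

By (b) we have $f=1$, except that $f=2$ is possible in type ${}^3D_4$.

\section{Pencils}\label{s:pencils}

\subsection{Lines in the fibers}

\begin{definition}
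Let $\mu'$ be a dominant coweight and $s\in\tSS$. A \emph{pencil for $(\mu',s)$ of loss $\ga$} is an element $x\in\Adm(\mu')$ such that $sx<x$, $x\s(s)<x$, and $x*\s z\succeq z+\mu'-\ga$ for some sector $z$. A loss is \emph{sharp} if $\ga_O\le\eta_O$ for all $O$; we then also call the pencil, or the path, sharp. We say that $b$ \emph{absorbs} $\ga$ if $(\mu-\nu_b)_O\ge\ga_O$ for all breaks $O$ of $b$.
\end{definition}

By \eqref{congr}, a Hodge-Newton indecomposable $b$ absorbs every sharp loss. We write $\brK_s$ for the parahoric subgroup of type $\{s\}$.

\begin{lemma}\label{line}
Let $s\in K'\setminus K$. Let $x_k\in\Adm(\mu_k)$ for $1\le k\le f$, and put $x=x_1*\dots*x_f$. Assume that $sx_1<x_1$, that $x_k\s(s)<x_k$ for some $k$, and that $x*\s z\succeq z+\mu-\ga$ for some $z$ and some $\ga$ absorbed by $b$. Then $\pi_{K,K'}$ has an infinite fiber.
\end{lemma}

\begin{proof}
By Proposition~\ref{newton}, $[b]\le[b_x]$. So there are $g_0,\dots,g_f=b\s(g_0)$ with $g_{l-1}^{-1}g_l\in\overline{\brI x_l\brI}$ for all $l$. Replace $g_0$ by $g_0p$ and $g_f$ by $g_f\s(p)$, where $p\in\brK_s$ is arbitrary. By (A1) we can multiply $g_{f-1},\dots,g_k$ in turn by elements of $\brK_{\s(s)}$ so that the conditions for $\mu_f,\dots,\mu_{k+1}$ remain true. The conditions for $\mu_k$ and $\mu_1$ remain true because of the two descents. All these points have the same image at level $K'$, and $\brK_s\brK/\brK$ is infinite.
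\end{proof}

We call a dominant coweight $\mu'$ a \emph{summand} of $\mu_k$ if $\mu_k-\mu'$ is dominant.

\begin{lemma}\label{add}
Let $x$ be a pencil for $(\mu',s)$ of loss $\ga$, and let $\mu''$ be dominant. Then $x*t^\la$ is a pencil for $(\mu'+\mu'',s)$ of loss $\ga$, for a suitable $\la\in W_0\mu''$. If $\mu'$ is a summand of some $\mu_k$, if $b$ absorbs $\ga$ and if $s\in K'\setminus K$, then $\pi_{K,K'}$ has an infinite fiber.
\end{lemma}

\begin{proof}
Replacing $z$ by $\min(z,sz)$ does not change $x*\s z$, so we may assume that $z\prec sz$. Take $\la=\mu''(\s z)$. Then $\s(s)$ is a right descent of $t^\la$ or commutes with it. In both cases it is a right descent of $x*t^\la$. This element is admissible by (A2), and $x*t^\la*\s z\succeq x*\s z+\mu''$. For the last assertion, shift the indices so that $k=1$. Then apply Lemma~\ref{line} with $x_1=x*t^\la$ and $x_l=t^{\mu_l(\s z)}$ for $l>1$.
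\end{proof}

\begin{lemma}\label{basic}
If $s*\tau*\s(s)\in\Adm(\mu')$, then this element is a pencil whose loss satisfies $\ga_O<\mu'_O+1$ and $\ga_O\equiv\eta_O\pmod \BZ$. It is sharp if $\mu'_O\le\eta_O$ for all $O$.
\end{lemma}

\begin{proof}
Lemma~\ref{aniso}, applied to $\tau\s$ in place of $\s$, gives $z\preceq\tau\s z+\ga'$ with $0\le\ga'_O<1$ and $\ga'_O\equiv\eta_O-\mu'_O$. Take $\ga=\mu'+\ga'$.
\end{proof}

\subsection{Levi subgroups}
Let $C$ be a rational chamber and let $J\supset J_0$ be $\s_0$-stable. Let $J_1$ be a $\s_0$-stable connected component of $J$, and put $\Sigma_1=\Sigma_{J_1}(C)$. Then $\s$ acts on the apartment of $\Sigma_1$ and stabilizes the alcove determined by $\fka$. By Lemma~\ref{aniso}, the numbers $\eta_O$ for $O\subset J_1$ are the same for $\Sigma_1$ and for $\Sigma$. If $a_s\in\Sigma_1$, then $s$ is also a simple affine reflection for $\Sigma_1$.

The relative Weyl group is transitive on the relative roots of a given length. So we can choose $C$ with $a_s\in\Sigma_1$ whenever some root of $\Sigma_1$ has a restriction to $V^{\bar\s}$ of the same length as that of $a_s$. This will be the case in all applications.

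\begin{lemma}\label{levi}
Assume that $a_s\in\Sigma_1$. Let $\mu'$ be dominant, and let $\la\in W_0\mu'$ be $J$-dominant, with projection $\la_1$ to the span of $J_1$. Let $x_1$ be a pencil for $(\la_1,s)$ in $\Sigma_1$, of loss $\ga^1$. Then $(\mu',s)$ has a pencil $x$ whose loss satisfies
\[
\ga_O-(\mu'-\la)_O=\begin{cases}\ga^1_O&\text{if }O\subset J_1,\\ \eta_O&\text{if }O\subset J_0\setminus J_1,\\ 0&\text{otherwise.}\end{cases}
\]
It differs from $x_1$ by a translation orthogonal to $\Sigma_1$.
\end{lemma}

\begin{proof}
Write $V=V_1\times V_2$, where $V_1$ is the apartment of $\Sigma_1$. Lemma~\ref{aniso} gives a sector $z_2$ in $V_2$, for the system $\Sigma_{J\setminus J_1}(C)$, with $z_2\preceq\s z_2+\ga^2$. Here $\ga^2_O=\eta_O$ for $O\subset J_0\setminus J_1$, and $\ga_O^2=0$ otherwise. Choose $y_1\le x_1$ and $z_1$ with $y_1\s z_1\succeq z_1+\la_1-\ga^1$. The pair $(z_1,z_2)$ defines a sector $z$ of $V$, on which the roots outside $\Sigma_J(C)$ have the same signs as on $C$.

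Let $x$ and $y$ be the products of $x_1$ and $y_1$ with the translation by the $V_2$-component of $\la(z)$. Bruhat relations, descents and relations between sectors are all defined by signs of affine roots on $\fka$. So they pass from $\Sigma_J(C)$ to $\Sigma$. Hence $x\in\Adm(\mu')$ has the two descents, and
\[
x*\s z\succeq y(\s z_1,z_2)-\ga^2\succeq z+\la-\ga^1-\ga^2.\qedhere
\]
\end{proof}

\subsection{Coxeter paths}\label{ss:cox}
Let $t_0,\dots,t_r$ be representatives of the $\s$-orbits in $\tSS$, in any order. We refer to them as a \emph{word}. Put
\[
y=t_r\cdots t_0,\qquad w=y^{-1}\s,\qquad \be_k=t_0\cdots t_{k-1}(a_{t_k}).
\]

\begin{proposition}\label{cox}
\begin{enumerate}
\item The fixed space of $\bar w$ is spanned by a vector $\nu$ with $\<\nu,\be_k\>=l(t_k)$ for all $k$.
\item There are a $\s_0$-orbit $j$ and a gallery of chambers $(C_m)_{m\in\BZ}$ with $C_{m+n-1}=\bar wC_m$, such that $\nu$ is a positive multiple of $\om_j^\vee(C_m)$. The types of any $n-1$ consecutive walls of this gallery represent the orbits different from $j$.
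\item Starting at $C_m$, perform the left steps $t_0,\dots,t_r$ and the right steps whose types are those of the gallery from $C_m$ to $C_{m+n-1}$, shuffled in any way. The result is a path with $\ga_O=\eta_O$ for all $O$.
\item For $O\ne j$ we have $\<\om_j^\vee,\om_O\>/\eta_O<\<\om_j^\vee,\om_j\>/\eta_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The equation $\bar w\nu=\nu$ says that $\nu-\bar\s\nu=\sum\<\nu,\be_k\>a_{t_k}^\vee$. The projections of the $a_{t_k}^\vee$ to $V^{\bar\s}$ satisfy a single linear relation, with coefficients $l(t_k)$. So the $\<\nu,\be_k\>$ are proportional to the $l(t_k)$. If they vanish, then $\nu=0$. Hence the fixed space has dimension at most one.

Conversely, choose $\nu$ with $\nu-\bar\s\nu=\sum l(t_k)a^\vee_{t_k}$. The $a_{t_k}$ with $k<r$ restrict to a basis of the dual of $V^{\bar\s}$. Adding an element of $V^{\bar\s}$ to $\nu$, we can thus arrange that $t_k\cdots t_0\nu=\nu-\sum_{k'\le k}l(t_{k'})a^\vee_{t_{k'}}$ for all $k<r$. The vectors $\nu'=t_{r-1}\cdots t_0\nu$ and $\bar\s\nu=\nu'-l(t_r)a_{t_r}^\vee$ have the same norm. Hence $\bar\s\nu=t_r\nu'$, as required.

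(2) Let $\Sigma_\nu$ be the set of roots vanishing on $\nu$. The walls between $\fka$ and $w\fka$ have gradients $\be_k\notin\Sigma_\nu$. So $w$ stabilizes an alcove of $\Sigma_\nu$. By (1), $\bar w$ fixes no non-zero vector in the span of $\Sigma_\nu$. As in the proof of Lemma~\ref{aniso}, it is a twisted Coxeter element of $\Sigma_\nu$. This gives the gallery. The dominant conjugate of $\nu$ is $\s_0$-invariant. For each orbit $O$ in its support, $\om_O^\vee(C_m)$ is fixed by $\bar w$. So there is only one such orbit.

(3) The left steps are allowed because each $\be_k$ is positive on all chambers of the gallery. The final chamber is $\bar y\bar wC_m=\bar\s C_m$. We have $\ga_j>0$ because of the left steps, and $\ga_O>0$ for $O\neq j$ because of the right steps. So $\ga_O\ge\eta_O$. There are $n+r$ steps, and equality follows from \eqref{count} and Lemma~\ref{aniso}.

(4) For $\be\in\Sigma_\nu$, the affine root $\tilde\be$ has values in $(0,1)$ on $w\fka=y^{-1}\fka$. Hence $w$ and $y$ carry the right steps along the gallery to right steps. By (3), the $n-1$ right steps from $z=C_0$ therefore end at $wz+\ga$ with $\ga_O=\eta_O$. Iterating and using \eqref{pos}, we see that $\la=-\lim\pos(w^kz)/k$ satisfies $\la_j=\eta_j$, and $\la_O<\eta_O$ for $O\ne j$. By (1), $\la$ is a multiple of $\om^\vee_j$.
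\end{proof}

By (4), we have $j\neq O$ whenever $\om_{O'}/\eta_{O'}$ dominates $\om_O/\eta_O$ for some $O'\ne O$. With the values of $\eta_O$ from Section~\ref{s:prelim}, this gives:
\begin{equation}\label{j}
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c||c|c|c|c|c|}
\hline
\text{type}&\text{types in \eqref{table}}&{}^2A''_{2N-1}&{}^2D''_{2N+1}&{}^2B_N&{}^2D'_N\\
\hline
j&O_*&N&2N-1&N&N-1\text{ or }N\\
\hline
\end{array}
\end{equation}

We say that a root $\be$ \emph{involves $i$ at $C_m$} if $\<\om_i^\vee(C_m),\be\>>0$. The coefficients of $\be_{C_m}$ at the nodes of $j$ do not depend on $m$, and passing from $\be$ to $\bar w\be$ permutes them by $\s_0$. We call their sum the \emph{level} of $\be$. The levels of the $\be_k$ are positive integers proportional to the $l(t_k)$.

\begin{remark}\label{average}
The average of the vectors $\bar w^k\om_O^\vee(C_0)$ is a positive multiple of $\nu$. So for every orbit $O$, the root $\be_0$ involves some node of $O$ at some $C_m$. Replacing the word by its image under $\s$ replaces this node by its image under $\s_0$. So if $\s(t_0)=t_0$, we may prescribe the node.
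\end{remark}

Now let $t_0=s$ and $a=a_s=\be_0$. If $\s(s)=s$, we order the word so that the neighbors of $s$ occurring in it are $t_1,\dots,t_h$. If $\s(s)\ne s$, we put $h=r$. We call $s$ \emph{balanced} if $\s(s)=s$ and some neighbor of $s$ has the same weight and the same root length as $s$.

\begin{lemma}\label{crit}
Assume that $\bG$ is not of split type $A_1$ or $A_2$. Suppose that $a$ involves $i$ at $C_m$ and that $\bar wa$ involves $i$ at $C_{m'}$, where $m'\in\{m,m+1\}$. If $m'=m$, or if $s$ is not balanced, then $(\om_i^\vee,s)$ has a sharp pencil.
\end{lemma}

\begin{proof}
Write $\varpi=\om_i^\vee$, $z=C_m$ and $p=sz$. If the wall between $C_m$ and $C_{m+1}$ is not of type $i$, we may take $m'=m$. If $m'=m$, put $\varrho=1$. Otherwise let $p\prec\varrho p$ be the right step of type $i$. Define
\[
q_0=\varrho p,\quad q_k=t_kq_{k-1},\qquad x_0=t^{\varpi(p)}\varrho=\varrho\, t^{\varpi(q_0)},\quad x_k=\min(x_{k-1},x_{k-1}t_k).
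\]
We claim that
\[
x_k\le t^{\varpi(p)},\qquad x_k\le t^{\varpi(q_k)},\qquad x_k*q_k\succeq p+\varpi .
\]
Let $k=0$ and $\varrho\ne1$. The gradient of the affine root of $\varrho$ has value $1$ on $\varpi(p)$ and $-1$ on $\varpi(q_0)$, which gives the first two relations. Also $x_0q_0=p+\varpi$. For $k>0$ the first and third relations follow at once by induction. For the second, either $t_k$ fixes $\varpi(q_{k-1})$, or it is a right descent of $t^{\varpi(q_{k-1})}$. In the latter case $x_k\le t^{\varpi(q_{k-1})}t_k\le t^{\varpi(q_k)}$.

By Proposition~\ref{cox}(3), $q_h\preceq\s z+\ga$ with $\ga$ sharp. Thus $x_h*\s z\succeq z+\varpi-\ga$. Moreover,
\[
\<\varpi(p),a\><0,\qquad \<\varpi(q_h),\bar\s a\>=\<\varpi(C_{m'}),\bar wa\>>0 .
\]
So $s*x_h$ and $x_h*\s(s)$ are admissible. If $\s(s)\ne s$, then $s*x_h*\s(s)$ is admissible by (A3), and it is the desired pencil.

Let $\s(s)=s$. It suffices to show that $sx_h<x_h$, for then $x_h*s$ is a pencil. In the sequence $t^{\varpi(p)},x_0,\dots,x_h$, each term equals or covers the next one; for $x_0$ this follows from \eqref{length}. The first term has the left descent $s$, and this descent can only be lost at a cover of the form $x\mapsto sx$. The root of $\varrho$ vanishes on $s\nu$, so $x_0\ne st^{\varpi(p)}$. Suppose that $x_{k-1}t_k=sx_{k-1}$. Since $t_1,\dots,t_h$ commute with each other, taking linear parts gives $\bar\varrho(a_{t_k})=\pm a$. Hence $\varrho\ne1$, and the two roots have the same length. Pairing with $s\nu$ gives $l(t_k)=l(s)$. So $m'\ne m$ and $s$ is balanced, a contradiction.
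\end{proof}

\begin{remark}\label{both}
If $a$ involves both $i$ and $\s_0^{-1}(i)$ at some chamber $C$ of the gallery, then there are $m$ and $m'\in\{m,m+1\}$ as in Lemma~\ref{crit}. Indeed, $\bar wa$ involves $i$ at $\bar wC$, and at most one wall of type $i$ is crossed between $C$ and $\bar wC$.
\end{remark}

\section{Proof of $(1)\Rightarrow(2)$ in Theorem~\ref{main}}\label{s:12}

\subsection{Fundamental coweights}

\begin{proposition}\label{fund}
The pair $(\om_i^\vee,s)$ has a sharp pencil, except possibly in the following cases:
\begin{enumerate}
\item[(E1)] $\bG$ is of split type $A_N$ and $i\in\{1,N\}$;
\item[(E2)] $s$ is $\s$-special and $\s_0(i)\ne i$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Case (I): $\s_0(i)=i$.} By Remarks~\ref{average} and \ref{both}, Lemma~\ref{crit} applies unless $s$ is balanced. Let $s$ be balanced. Inspecting the weights, we see that $\bG$ is of split classical type, or of type ${}^2B_N$, ${}^2D_N$ or ${}^2D'_N$.

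If $j=\{i\}$, Lemma~\ref{crit} applies with $m'=m$. Next let $j\ne\{i\}$, and suppose that $i$ is not an end of $\Delta$. By \eqref{j} there is a $\s_0$-fixed neighbor $i'$ of $i$ which is separated from $j$ by $i$. Choose a chamber of the gallery at which $a$ involves $i'$. The same then holds at all chambers between the two nearest walls of type $i'$. At these chambers $a$ also involves $i$, because the support of a root is connected. Two of them, say $C_{m-1}$ and $C_m$, are separated by a wall of type $i$. Then $\om_i^\vee(C_m)=\bar w\om_i^\vee(C_{m-1})$. So both $a$ and $\bar wa$ involve $i$ at $C_m$, and Lemma~\ref{crit} applies with $m'=m$.

There remain the ends of $\Delta$ in types $B$, $C$, $D$. For $i=1$ we have $(\om_1^\vee)_O\le\eta_O$ for all $O$, and we use (A4) and Lemma~\ref{basic}. In the split types, any other end can be regarded as the node $1$ of a subdiagram of type $B_2$, $C_2$ or $D_4$, and we use Lemma~\ref{levi}. In type ${}^2B_N$ the other end is $j$. In type ${}^2D'_N$ we can make $j$ equal to either of the other ends, by applying to the word the automorphism which exchanges $s_{N-1}$ and $s_N$. In type ${}^2D_N$ no other end is fixed by $\s_0$.

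\smallskip

\emph{Case (II): $\s_0(i)\ne i$ and $s$ is not $\s$-special.} For the types in \eqref{table} we have $j=O_*$, and $a$ has level at least $2$. A root of level at least $2$ involves at least two nodes of $O_*$. We distinguish four subcases.

(i) \emph{$\bG$ occurs in \eqref{table} and $i\in O_*$.} If there are two arms, then both $a$ and $\bar wa$ involve $i$. The same is true in type ${}^3D_4$ if $s\ne s_2$, since the level is then $3$. For $s=s_2$, the roots $a$ and $\bar wa$ involve a common node of $O_*$. After applying a power of $\s$ to the word, this node is $i$. So Lemma~\ref{crit} applies with $m'=m$.

(ii) \emph{$\bG$ has type ${}^2A$ or ${}^2A''$, and $i$ is not in the innermost orbit with two elements.} Then $\s(s)\ne s$. Let $J_1$ be the interval with ends $i$ and $\s_0(i)$. Its relative rank is at least $2$, so it has relative roots of every length. In $\Sigma_1$ we have $(\om_i^\vee)_O\le\eta_O$ for all $O$. We conclude by (A4) and Lemmas~\ref{basic} and \ref{levi}.

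In the last two subcases $s$ is not balanced. By Remark~\ref{both}, it suffices to find $m$ such that $\al=a_{C_m}$ has positive coefficients at $i$ and at $\s_0(i)$.

(iii) \emph{$\bG$ has type ${}^2D''_{2N+1}$ or ${}^2A''_3$, or type ${}^2E_6$ with $i\in\{1,6\}$.} The nodes $i$ and $\s_0(i)$ are isolated in $\Delta\setminus j$, and their neighbors in $\Delta$ lie in the support of $\al$ for every $m$. Along the gallery, the roots $\al_i(C_m)$ and $\al_{\s_0(i)}(C_m)$ change only by sign, and they do so alternately. So for some $m$ both $\<\al_i^\vee,\al\>$ and $\<\al^\vee_{\s_0(i)},\al\>$ are non-negative. Then both coefficients are positive.

(iv) \emph{$\bG$ has type ${}^2A''_{2N-1}$ with $N\ge3$, and $i=N\pm1$.} The root $a$ has level $1$. By Proposition~\ref{cox}(1), the average of $\<\om_{N-1}^\vee+\om_{N+1}^\vee,a_C\>$ over the chambers $C=\bar w^kC_0$ equals
\[
\<\om_{N-1}^\vee+\om_{N+1}^\vee,\om_N\>/\<\om_N^\vee,\om_N\>=2(N-1)/N>1 .
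\]
All coefficients are $0$ or $1$, so at some $C$ both are $1$.
\end{proof}

\subsection{Conditions (a) and (b)}
From now on, assume that $\pi_{K,K'}$ has finite fibers, and let $s\in K'\setminus K$. By Lemma~\ref{add} and Proposition~\ref{fund}, every fundamental summand of every $\mu_k$ falls under (E1) or (E2).

\begin{lemma}\label{two}
Let $1-f\le k\le0$. Let $\om_i^\vee$ be a summand of $\mu_1$ and $\om_{i'}^\vee$ a summand of $\mu_k$. If $k=1-f$, assume that $\om_i^\vee+\s_0\om_{i'}^\vee$ is a summand of $\mu_1$. Then there is no sharp path beginning with a left step $C\prec sC$ such that $i$ and $i'$ lie in the support of $(a_s)_C$.
\end{lemma}

\begin{proof}
Given such a path, put $z=C$ and
\[
x_1=t^{\om_i^\vee(sz)}*t^{(\mu_1-\om_i^\vee)(\s z)},\qquad x_l=t^{\mu_l(\s z)}\quad(1<l\le f).
\]
Then $sx_1<x_1$ and $x_{k+f}\s(s)<x_{k+f}$. Since $z\prec sz\preceq\s z+\ga$, all hypotheses of Lemma~\ref{line} hold. This contradicts the finiteness of the fibers.
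\end{proof}

Consider case (E1). Choose $C$ such that $(a_s)_C$ is the highest root. The step $C\prec sC$, followed by $2N-1$ right steps leading back to the chamber $C$, is a path with all $\ga_O>0$. It is sharp by \eqref{count}. By Lemma~\ref{two}, $\mu$ is a single fundamental coweight. This is the first alternative of (2).

Consider case (E2). Then (a) holds, and every $\mu_k$ is supported on the arms. Let $i,i'$ lie on the same arm. By Remark~\ref{average}, we may assume that $a_s$ involves the outer one of them at some $C_m$. The support of $(a_s)_{C_m}$ is connected and meets $O_*$, so it contains both nodes. By Proposition~\ref{cox}(3) and Lemma~\ref{two}, applied after any shift of indices, no arm meets the supports of both $\mu_k$ and $\mu_l$ when $0<l-k\le f$. There are at most three arms, so (b) follows.

\subsection{Condition (c)}\label{ss:c}
Suppose that $\<\mu-\nu_b,\om_*\>>c$. Let $i$ be the innermost node in the support of $\mu_1$. We produce a pencil for a summand of $\mu_1$ whose loss is absorbed by $b$. This contradicts Lemma~\ref{add}.

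First let $\Sigma$ be of type $D$ or $E$, and let $J_1$ be the subdiagram of type $D_4$. If $i\in O_*$, put $\la=\om_i^\vee$. Otherwise $\bG$ has type ${}^2E_6$, and we put $\la=\om_i^\vee-\al_i^\vee$. In both cases $\la_1$ is the fundamental coweight of $D_4$ for a node of $O_*$. Its values $(\la_1)_O$ are $1/2$ at the fixed end, $1$ at the center and $3/2$ at $O_*$. For ${}^3D_4$ they are $1$ at the center and $2$ at $O_*$. By (A4) and Lemmas~\ref{basic} and \ref{levi}, the pair $(\om_i^\vee,s)$ has a pencil with $\ga_{O_*}\le c+1$ and $\ga_O\le\eta_O$ for $O\ne O_*$. By \eqref{congr}, $b$ absorbs this loss.

Now let $\Sigma$ be of type $A$, so that $f=1$. Number the arm containing $i$ by $1,2,\dots$, starting from its outer end. If $i\ge2$, we apply the same lemmas to $\om_i^\vee$ and the interval $J_1$ with ends $i-1$ and $\s_0(i-1)$. If $i=1$, then $\mu=k\om_1^\vee$ with $k=\<\mu,\om_*\>>1$, and we apply (A4) and Lemma~\ref{basic} to $2\om_1^\vee$. We obtain a pencil with $\ga_O\le2$ for the orbits from that of $i$ up to $O_*$, and with $\ga_O\le1$ for all other orbits. Along the former orbits, $\mu_O$ is constant and $(\nu_b)_O$ is non-decreasing. So $(\mu-\nu_b)_O>1$ for each of them, and $b$ absorbs the loss by \eqref{congr}.

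\subsection{Condition (d)}
Suppose that the neighbors of $s$ lie in $K'$, and exclude the case of type ${}^3D_4$ with $f=1$.

\begin{lemma}\label{neutral}
There are a neighbor $t$ of $s$ and elements $x_k\in\Adm(\mu_k)$, $1\le k\le f$, with the following properties.
\begin{enumerate}
\item $tx_1<x_1$, $x_f\s(t)<x_f$, and $x_1*\dots*x_f*\s z\succeq z+\mu-\ga$ for some $z$ and some sharp $\ga$.
\item Either every $x_k$ commutes with $s$ and satisfies $sx_k>x_k$, or $f=1$ and $s$ is a left or right descent of $x_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a word with $t_0=t$ a neighbor of $s$, and $t_1=s$. The letters $t_2,\dots,t_r$ commute with $s$. Hence $\bar y\be_1=-a_s$ and
\[
\be_0=\be_1+\bar w^{-1}\be_1 .
\]
The root $\be_1$ has level $1$, since otherwise the level of some $\be_k$ would exceed that of the highest root. By applying a power of $\s$ to the word, we can prescribe the node of $O_*$ that $\be_1$ involves. Put $z=C_0$.

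Let $f=2$. By (b), $\mu_1$ and $\mu_2$ are supported on nodes $i$ and $\s_0^2(i)$ of $O_*$. Let $\be_1$ involve $\s_0(i)$. Then $\be_0$ involves $i$, and $\bar w\be_0$ involves $\s_0^2(i)$. So $x_1=t^{\mu_1(tz)}$ and $x_2=t^{\mu_2(yz)}$ have the required descents. They commute with $s$, because $\be_1$ vanishes on $\mu_1(z)$ and $\mu_2(z)$. The inequality in (1) follows from $z\prec tz\preceq yz\preceq\s z+\ga$.

Let $f=1$, so that there are two arms, and let $\om_i^\vee$ be a summand of $\mu$. It suffices to find a sharp pencil $x$ for $(\om_i^\vee,t)$ which commutes with $s$. Indeed, let $x_1=x*t^\la$ be as in Lemma~\ref{add}. If $\<\la,a_s\>\neq0$, then $s$ is a left or right descent of $x_1$. Otherwise $s*x_1=x_1*s$. In both cases (2) holds.

Suppose that $i\in O_*$, and let $\be_1$ involve $\s_0(i)$. Put $\la_k=\om_i^\vee(t_k\cdots t_0z)$. Run the recursion in the proof of Lemma~\ref{crit} for the reflection $t$, with $\varrho=1$, through all of $t_1,\dots,t_r$. Since $\s$ acts non-trivially on $\tSS$, the letters of a word generate a finite group. So the recursion multiplies by $t_k$ exactly when $\la_k\neq\la_{k-1}$. Its result is
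\[
x=t^{\la_0}u=u\,t^{\la_r},
\]
where $u$ is the product of these letters. Both $\be_0$ and $\bar w\be_0$ involve $i$, so $\<\la_0,a_t\><0<\<\la_r,a_{\s(t)}\>$. The element $u$ lies in a finite parabolic subgroup together with $t$, and also together with $\s(t)$. Hence $tx<x$ and $x\s(t)<x$, and $x$ is a sharp pencil. Finally $\<\la_0,a_s\>=0$, so $s$ does not occur in $u$, and $x$ commutes with $s$.

Suppose that $i\notin O_*$ and that $\bG$ has type ${}^2E_6$. The roots $a_{s_0},a_{s_2},a_{s_4}$ span a relative Levi subsystem of type $B_3$. So they lie in a system $\Sigma_1$ of type ${}^2D_4$. In it, $s_2$ is the central node and $s=s_0$ is $\s$-special. Apply the previous paragraph to $\Sigma_1$, and then Lemma~\ref{levi} with $\la=\om_i^\vee-\al_i^\vee$.

Suppose that $i\notin O_*$ and that $\bG$ has type ${}^2A$. Let $J_1$ be the interval with ends $i$ and $\s_0(i)$. Its relative rank is at least $2$, so we may assume that $\Sigma_1$ contains the roots of $s$ and of its two neighbors. Working in $\Sigma_1$, let $t=\tau s\tau^{-1}$. Then $t*\tau*\s(t)=ts\tau$ commutes with $s$. It is a sharp pencil by (A4) and Lemma~\ref{basic}, and we apply Lemma~\ref{levi}.
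\end{proof}

Let $x=x_1*\dots*x_f$. Then $[b]\le[b_x]$ by Proposition~\ref{newton}. By Lemma~\ref{mono} it suffices to find an infinite fiber for $b=b_x$. In this case there is a point $(g_k)$ of Iwahori level with $g_{k-1}^{-1}g_k\in\brI x_k\brI$. For all but finitely many $p\in\brK_t/\brI$, these relative positions are unchanged when we replace $g_0$ by $g_0p$ and $g_f$ by $g_f\s(p)$.

We claim that each of these points can be changed into a second point of $X(\mu_\bullet,b)_\emptyset$, by multiplying the $g_k$ by elements of $\brK_s$ and $g_0p$ by an element $p'\in\brI s\brI$. In the first case of Lemma~\ref{neutral}(2), relative position $x_k$ defines an isomorphism between consecutive projective lines of type $s$. Composing these with $b\s$ gives a Frobenius map of $\BP^1$, which has more than one fixed point. In the second case the claim is clear if $s$ is a descent on both sides. Otherwise a Deligne-Lusztig reduction step gives $p'$ such that the new relative position is $sxs$. This element has the same length as $x$, and is admissible by (A1).

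Since $\brI sts\brI\cap\brK=\emptyset$, the cosets $g_0pp'\brK$ are pairwise distinct as $p$ varies. They belong to points with the same image at level $K'$. This contradiction proves (d), and completes the proof of $(1)\Rightarrow(2)$. \qed

\section{Proof of $(2)\Rightarrow(1)$ in Theorem~\ref{main}}\label{s:21}

In the first alternative, the fibers are finite for basic $b$ by \cite[Thm.~1.1]{GHR}, and hence for all $b$ by Lemma~\ref{mono}. We now assume Condition~\ref{cond}.

\subsection{Choice of $b$}
Let $P\supset M$ be the standard parabolic and Levi subgroups over $\brF$ of type $\Delta\setminus O_*$. Since $c=\eta_{O_*}$, there is $b'\in W_at^\mu$ such that $b'\s$ has linear part $\s_0$ and increases the function $\om_*$ by $\<\mu,\om_*\>-c$. Multiplying $b'$ by an element of the affine Weyl group of $M$, we arrange that $b'\s$ stabilizes an alcove of $M$. Its Newton point is then a multiple of $\om_{O_*}^\vee$. This multiple is non-negative, because $\<\om_i^\vee,\om_*\>\ge1$ for all nodes $i$ on the arms. By (c), $[b']\le[b]$. By Lemma~\ref{mono} we may assume that $b=b'$. Put $\phi=b\s$. It normalizes $P$ and $M$.

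\subsection{Convexity}
Fix a point $(g_k\brK')$ and $s\in K'\setminus K$. Let $v_s$ be the vertex of $\fka$ which is not fixed by $s$, and put $Y_k=g_k\brK'v_s$. Then $Y_k\cong\BP^h$, where $h$ is the size of the component of $s$ in $K'$. By (b) and (d), we have $(h,f)=(1,1)$, or $\bG$ has type ${}^3D_4$ and $(h,f)\in\{(1,2),(2,1)\}$. Let $R_k\subset Y_{k-1}\times Y_k$ be the closed set of pairs in $\mu_k$-admissible relative position. A point in the fiber is determined by its vertices of the types $s\in K'\setminus K$. So it suffices to prove the finiteness of
\[
\CF=\{(v_k)_{k\in\BZ}\mid (v_{k-1},v_k)\in R_k,\ v_{k+f}=\phi v_k\}.
\]

The set $R_k$ is stable under the intersection of the parahoric subgroups of two facets of type $K'$. This group acts through a fiber product of two parabolic subgroups of the reductive quotients, taken over their common Levi quotient. Consequently:
\begin{enumerate}
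\item[(P0)] $R_k$ is a finite union of sets of the following kinds: products $\Lambda\times\Lambda'$ of linear subspaces, divisors of bidegree $(1,1)$ in such products, and graphs of isomorphisms.
\end{enumerate}

Let $\ret$ be the retraction of the building onto $V$ from the dominant chamber at infinity. It is constant on the Schubert cells of $Y_k$. On a line in $Y_k$ it is constant outside one point, where its value is larger by $c\al^\vee$ for a positive root $\al$. Here we use that $c=1/m_s$. Put $H(v)=(\<\ret v,\om_i\>)_{i\in O_*}$, and write $|\cdot|$ for the sum of the coordinates of a vector in $\mathbb R^{O_*}$. Since $\phi$ normalizes $P$,
\[
H(\phi v)=\s_0H(v)+H_0,\qquad\text{where }|H_0|=\<\mu,\om_*\>-c .
\]

For $(v,v')\in R_k$, the vector $\xi=\ret v'-\ret v$ lies in the convex hull of $W_0\mu_k$. Indeed, admissible elements are permissible \cite{KR}, and the segment from $v$ to $v'$ retracts to a broken line whose directions are all conjugate under $W_0$. Define the \emph{deficit}
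\[
\delta_k=\delta_k(v,v')=(\<\mu_k-\xi,\om_i\>)_{i\in O_*}\in\mathbb R_{\ge0}^{O_*}.
\]
On $\CF$ we have $|\delta_1|+\dots+|\delta_f|=c$. Let $i_k\in O_*$ be the inner end of the arm supporting $\mu_k$, and let $\mathbf e_i$ denote the unit vectors of $\mathbb R^{O_*}$. We record three more properties.
\begin{enumerate}
\item[(P1)] Remove from $\Delta$ the nodes of $O_*$ at which $\delta_k$ vanishes. Then $\mu_k-\xi$ lies in the span of the coroots of those components which meet the support of $\mu_k$. This is the usual description of the faces of a Weyl polytope. In particular, if $\delta_k\neq0$, then its coordinate at $i_k$ is non-zero.
\item[(P2)] The $\s_0$-fixed nodes, if there are any, form a diagram of type $A$, with one end adjacent to all nodes of $O_*$. Let $\varpi$ be its fundamental coweight for this end, and let $S$ be the simplex spanned by the Weyl orbit of $\varpi$. Then the projection of $\xi$ to the span of this diagram lies in $|\delta_k|\cdot S$. Indeed, this projection and all its Weyl conjugates are $\le|\delta_k|\varpi$.
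\item[(P3)] If $c=1$, then $v_s$ is special and $\mu_k-\xi$ lies in the coroot lattice.
\end{enumerate}

\begin{lemma}\label{noline}
If $f=1$, then $\CF\subset Y_0$ contains no line.
\end{lemma}

\begin{proof}
Let $Z\subset\CF$ be a line. A form of bidegree $(1,1)$ on $Z\times\phi Z$ which vanishes on the graph of the Frobenius map $\phi$ is zero. So $Z\times\phi Z\subset R_1$ by (P0). Let $\al$ and $\al'$ be the positive roots attached to $Z$ and $\phi Z$, and let $\bar\al\in\BZ^{O_*}$ be the vector of coefficients of $\al$ at $O_*$. Then $\bar\al'=\s_0\bar\al$. Let $\xi$ and $\delta$ be the generic values on $Z\times\phi Z$, so that $|\delta|=c$. The four vectors
\[
\xi,\qquad \xi-c\al^\vee,\qquad\xi+c\al'^\vee,\qquad\xi+c\al'^\vee-c\al^\vee
\]
all come from points of $R_1$.

Suppose that $\bar\al\ne0$. The third vector has deficit $\delta-c\s_0\bar\al\ge0$. So $\bar\al$ is a unit vector and $\delta=c\s_0\bar\al$. The fourth vector then has deficit $c\bar\al$. By (P1), $\bar\al=\s_0\bar\al=\mathbf e_{i_1}$, which is absurd.

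Hence $\al$ and $\al'$ are roots of $M$. The projection along $P$ to the building of $M$ commutes with $\phi$. So $\s_0$ maps the component of $\Delta\setminus O_*$ supporting $\al$ to the one supporting $\al'$. Suppose that these components lie in the arms. Then $\bG$ has type ${}^2A$ or ${}^2E_6$, and $c=1$. By (P3) and (P1), all four vectors have deficit $\mathbf e_{i_1}$, and both $\al$ and $\al'$ are supported on the arm of $i_1$. This is absurd as well.

So $\al$ and $\al'$ are supported on the fixed nodes. By (P2), the simplex $S$ contains four points $u$, $u-\al^\vee$, $u-\al'^\vee$, $u-\al^\vee-\al'^\vee$. In barycentric coordinates, a coroot is the difference of two unit vectors. Thus $u$ is a vertex of $S$, and the corresponding coordinate of the fourth point is $-1$. This is a contradiction.
\end{proof}

This settles the case $(h,f)=(1,1)$.

\subsection{Triality}
Let $\bG$ be of type ${}^3D_4$, and suppose that $\CF$ contains an irreducible closed curve $Z$. By (P1) and (P3), at each point of $Z$ one of $\delta_1,\dots,\delta_f$ equals the corresponding $\mathbf e_{i_k}$, and the other one, if any, vanishes.

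We first show that some $H(v_k)$ is non-constant on $Z$. Let $\pr$ be the projection along $P$ to the tree of $M_{\rm ad}$. By (P2) and (P3), applied after translating by elements of $M(\brF)$, the vertices $\pr v_{k-1}$ and $\pr v_k$ have distance $|\delta_k|$. So $\phi$ moves $\pr v_0$ to a neighbor. Since $\phi$ stabilizes an edge, it reverses this edge, and all $\pr v_k$ are among its two ends. If $H(v_k)$ is constant on $Z$, then $v_k$ stays in a single orbit of the parabolic subgroup which $P$ induces on $Y_k$. On such an orbit, $\pr$ is a morphism with affine fibers. As $Z$ is complete, $v_k$ is then constant. This cannot hold for all $k$.

Fix a point of $Z$ at which some $H(v_k)$ differs from its generic value. Let $\epsilon_k\in\BZ_{\ge0}^{O_*}$ be the differences, so that $\epsilon_f=\s_0\epsilon_0$. Write $\delta_k$ for the generic deficits and $\delta_k'=\delta_k+\epsilon_{k-1}-\epsilon_k$ for the deficits at this point.

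\smallskip

\emph{The case $(h,f)=(1,2)$.} If $\epsilon_0=0$, then $\mathbf e_{i_1}=\epsilon_1=\mathbf e_{i_2}$. If $\epsilon_1=0$, then $\epsilon_0=\mathbf e_{i_1}$ and $\s_0\epsilon_0=\mathbf e_{i_2}$. Both possibilities contradict (b). So all $\epsilon_k$ are non-zero, and all $v_k$ are non-constant on $Z$. If $(v_0,v_1)$ and $(v_1,v_2)$ both stayed in graphs of isomorphisms, then $v_0$ would be a fixed point of a Frobenius map, and $Z$ would be finite. By (P0), $R_k=Y_{k-1}\times Y_k$ for some $k$. Pairing a generic $v_{k-1}$ with the special $v_k$ gives $\delta_k\ge\epsilon_k$, and hence $\delta_k'\ge\epsilon_{k-1}$. Thus $\delta_k$ and $\delta'_k$ are both non-zero. It follows that $(\delta_1,\delta_2)=(\delta_1',\delta_2')$, so $\epsilon_0=\epsilon_1=\s_0\epsilon_0$. Then $1=|\delta_k|\ge|\epsilon_k|\ge3$, a contradiction.

\smallskip

\emph{The case $(h,f)=(2,1)$.} Here $\delta_1=\delta_1'$, so $\epsilon_0=\s_0\epsilon_0$ and $|\epsilon_0|\ge3$. By Lemma~\ref{noline}, $Z$ is not a line. By (P0), $R_1$ contains a divisor of bidegree $(1,1)$ in $Y_0\times Y_1$. So each fiber of either projection of $R_1$ contains a line. Let $h_2\le h_1\le h_0$ be the values of $|H|$ on the Schubert cells of $Y_0$ of dimension $2,1,0$. For $(v,\phi v')\in R_1$ we have
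\[
0\le|\delta_1(v,\phi v')|=1+|H(v)|-|H(v')| .
\]
If $v$ is in the open cell, we can choose $v'$ outside the open cell. So $h_1\le h_2+1$. If $v'$ is the closed cell, we can choose $v\ne v'$. So $h_0\le h_1+1$. Hence $|\epsilon_0|\le2$, a contradiction.

This completes the proof of Theorem~\ref{main}. \qed

\section{Proof of Theorem~\ref{Main1} and its consequences}\label{s:final}

\begin{proof}[Proof of Theorem~\ref{Main1}]
The description of the fibers in the proof of Lemma~\ref{mono} only involves the adjoint group. So we may assume that $\bG=\Res_{F_d/F}\bG'$, and apply Theorem~\ref{main} to $\bG'$. Its first alternative is the extended Lubin-Tate case. Conditions (1) and (3) of Theorem~\ref{Main1} are (a) and (c) of Condition~\ref{cond}.

Let $\mu$ be supported on the arms, and let $(\mu_k)$ be the associated sequence of period $d$, before its zero terms are deleted. Then $D>d$ says that no arm of $\bG'$ meets the supports of both $\mu_k$ and $\mu_l$ when $0<l-k\le d$. This is equivalent to (b). Assume that (b) holds. Then $D=2d$ if $\bG'$ has two arms. In type ${}^3D_4$ we have $D=3d$ if $f=1$, and $d<D<2d$ if $f=2$; moreover $h_s\le2$, because $K_1'\ne\tSS$. So, given (1), condition (2) is equivalent to (b) together with (d).
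\end{proof}

\begin{proof}[Proof of Proposition~\ref{Main2}]
By \cite[Thm.~A]{GHN}, $X(\mu,b)_K$ is the disjoint union of finitely many pieces $X^{M'}(\mu_{P'},b_{P'})_{K_{M'}}$. They are embedded by maps $m\mapsto h_{P'}m$, which are injective at every level and commute with the transition morphisms. So $\pi_{K,K'}$ has finite fibers if and only if the transition morphism of each piece does. This can be checked on the $F$-simple factors of $M'_{\rm ad}$. On a factor where $\mu_{P'}$ is central, or where the two levels agree, the fibers are finite. The other factors are Hodge-Newton indecomposable, by minimality of the Levi subgroup, and Theorem~\ref{Main1} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Main3}]
Let $T$ be the sum in the statement. For $k<N/2$ and $O=\{k,N-k\}$ we have $\mu_O=\min(k,m)$, and $(\nu_b)_O$ is the sum of the $2k$ largest numbers $\la_l-1/2$. If $N$ is even, then $\mu_O=m/2$ and $(\nu_b)_O=T/2$ at the middle node. By \eqref{congr}, $T$ is an integer, and $T\equiv m\pmod2$ if the middle node is a break.

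Let $T\ge m-1$. If there is no break at a middle node, then $\<\nu_b,\om_*\>=T$. Otherwise $T=m$, and $\<\nu_b,\om_*\>\ge m(1-2/N)>m-1$. So Condition~\ref{cond} holds, and the fibers are finite.

Let $T\le m-2$. Then $m\ge2$. The pencil of Section~\ref{ss:c} has loss $0$ at the orbits $\{k,N-k\}$ with $k<m-1$. Its loss is at most $1$ for $k=m-1$ and at the middle node, and at most $2$ elsewhere. So $b$ absorbs it, and there is an infinite fiber by Lemma~\ref{add}.
\end{proof}

\end{document}
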